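\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uT}{u^-_{\mathrm{TT}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the Asymptotics of the Increasing Tritronqu\'ee Solutions\\
of Painlev\'e-II: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller proved that, for generic complex $\alpha$, an increasing tritronqu\'ee solution of the Painlev\'e-II equation is eventually pole-free along the ray bisecting its sector of poles, and he found its asymptotics on that ray. We give a short proof of this theorem, for the same values of $\alpha$ and with the same error terms, using only ordinary differential equations. A monotone Hermitian form yields the Stokes multipliers of the solution. The solution is then identified on a logarithmic curve along which its two oscillatory modes have comparable size, and Gronwall's inequality carries the result back to the ray.

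\medskip\noindent
\emph{Key words:} Painlev\'e-II equation; tronqu\'ee solutions; connection formulae

\noindent
\emph{Mathematics Subject Classification:} 33E17; 34M40; 34M55
\end{abstract}

\section{Introduction}
Every solution of the Painlev\'e-II equation
\begin{equation}
u''=xu+2u^3-\alpha \label{eq:PII}
\end{equation}
is meromorphic in $x$, and a typical one has poles going to infinity in every sector. The tronqu\'ee solutions are exceptions. Fix $\alpha\in\mathbb{C}\setminus(\mathbb{Z}+\frac12)$. There is exactly one solution with
\begin{equation}
\uT(x;\alpha)=-\ii\left(\frac x2\right)^{1/2}+O(x^{-1}),\qquad x\to\infty, \label{eq:TT}
\end{equation}
in closed subsectors of $|\arg x|<\frac23\pi$ \cite[Chapter~11]{FIKN}. This is an \emph{increasing tritronqu\'ee} solution. The other five are obtained from the symmetries $(u,\alpha)\mapsto(-u,-\alpha)$ and $u(x)\mapsto\ee^{2\pi\ii/3}u(\ee^{2\pi\ii/3}x)$. Complex values of $\alpha$ are needed in applications to the focusing nonlinear Schr\"odinger equation \cite{BLM,ZGW}.

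The main theorem of Miller \cite[Theorem~1.2]{Miller} describes $\uT$ on the negative real axis, which bisects the sector containing the poles. Define $q$, $\delta$ and $\tau$ by
\begin{equation}
\ee^{-2\pi q}=1+\ee^{2\pi\ii\alpha},\qquad
\delta:=\re(\ii q)\in\left(-\tfrac12,\tfrac12\right],\qquad
\tau:=\ii\ee^{-\ii\pi\alpha-\pi q}. \label{eq:q}
\end{equation}
Note that $q\neq0$. These are the parameters of \cite{Miller}, where they are written as $q=-\ii\alpha-L/(2\pi)-\ii n$ and $\tau=\ii(-1)^n\ee^{L/2}$, with $L=\log(1+\ee^{-2\pi\ii\alpha})$ and $n$ the integer that puts $\delta$ in the stated range. Set
\begin{align*}
F_+(x)&:=\frac{\tau\sqrt{\pi}\,\ee^{\pi q/2}}{\Gamma(\ii q)}\,\ee^{-3\pi\ii/4}\,8^{\ii q}\,\ee^{-2\ii(-x)^{3/2}/3}(-x)^{-1/4+3\ii q/2},\\
F_-(x)&:=\frac{q\Gamma(\ii q)\ee^{-\pi q/2}}{2\tau\sqrt{\pi}}\,\ee^{3\pi\ii/4}\,8^{-\ii q}\,\ee^{2\ii(-x)^{3/2}/3}(-x)^{-1/4-3\ii q/2}.
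\end{align*}

\begin{Theorem}[Miller]\label{thm:main}
Let $\delta\neq\frac12$. Then $\uT(x;\alpha)$ has only finitely many poles on the negative real axis, and it behaves as follows when $x\to-\infty$. If $\pm\delta>0$, then
\begin{equation}
\uT(x;\alpha)=F_\pm(x)\big(1+O(|x|^{M})\big),\qquad
M:=\max\left\{-\tfrac34+\tfrac32|\delta|,\,-3|\delta|\right\}<0. \label{eq:onemode}
\end{equation}
If $\delta=0$, so that $q$ is real, then
\begin{gather}
\uT(x;\alpha)=\frac{\tau\sqrt{2q(\ee^{2\pi q}-1)}}{(-x)^{1/4}}\sin\theta(x)+O(|x|^{-1}),\label{eq:sine}\\
\theta(x):=-\tfrac23(-x)^{3/2}+\tfrac32q\ln(-x)-\tfrac14\pi+3q\ln2-\arg\Gamma(\ii q).\nonumber
\end{gather}
\end{Theorem}

Miller's proof applies the steepest descent method of Deift and Zhou \cite{DZ} twice to a Riemann--Hilbert problem for the Jimbo--Miwa Lax pair. The first application identifies the solution. The second uses a $g$-function, an outer parametrix, two Airy parametrices, a parabolic cylinder parametrix, and two further parametrices for the error. His paper also evaluates a total integral and rules out real poles for special $\alpha$; we do not treat those separate results.

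The leading behavior of general solutions of \eqref{eq:PII} in terms of Stokes multipliers is due to Kapaev \cite{Kapaev88,Kapaev92}, and recent work on the connection problem \cite{ILTZ} starts from his formulae. He used the isomonodromy method \cite{IN}, which matches WKB solutions across turning points and for which Kitaev \cite{Kitaev} gave a justification scheme. Dai and Hu \cite{DH} proved the formulae for Ablowitz--Segur solutions with $\alpha\ne0$ by steepest descent. The earlier work closest to ours is that of Bassom, Clarkson, Law and McLeod \cite{BCLM}. They replace matching by a uniform approximation theorem, and apply it to the real Ablowitz--Segur solutions with $\alpha=0$.

We keep the basic plan of the isomonodromy method: compute the Stokes multipliers twice and compare. Three observations make each step short.
\begin{enumerate}
\item The multipliers of $\uT$ can be found without turning points or special functions. A Hermitian form that is monotone in $x$, as in Weyl's limit-point theory, shows that a Frobenius solution of the Lax pair is recessive at infinity. The resulting values are known \cite[Chapter~11]{FIKN}. An exact WKB approach to such data, which also exploits the $x$-equation of the Lax pair, is given in \cite{ALM}.
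\item For $\delta\neq0$ the two modes $F_\pm$ have different sizes on the real axis, but they are comparable on a nearby logarithmic curve. On that curve, first-order averaging treats all $\delta$ alike, and Gronwall's inequality then reaches the real axis whenever $|\delta|<\frac12$. Curves of this kind are familiar from transasymptotic analysis \cite{CC}.
\item All error terms can be read off from \eqref{eq:PII} itself, so from the Lax pair we need only a limit, with no rate. One differential inequality and compactness reduce this limit to a single Wronskian of parabolic cylinder functions. That a limit along a sequence suffices in isomonodromy arguments was noted in \cite{BCLM}.
\end{enumerate}

Apart from the facts recalled in the first paragraph, we quote only the standard properties of the Lax pair listed at the start of Section~\ref{sec:DE}, and classical formulae for the gamma and parabolic cylinder functions. Section~\ref{sec:FN} characterizes $\uT$ by two Stokes multipliers, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The Wronskian is evaluated in Appendix~\ref{app:PC}.

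\subsection*{Notation}
A star denotes entrywise complex conjugation and a dagger the conjugate transpose. The standard basis of $\mathbb{C}^2$ is $\mathbf e_1,\mathbf e_2$, and
\[
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_2=\begin{bmatrix}0&-\ii\\ \ii&0\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
We write $X\asymp Y$ if $X=O(Y)$ and $Y=O(X)$. The variable $\lambda$ ranges over the Riemann surface of the logarithm. All other powers and logarithms are principal.

\section{A Flaschka--Newell characterization of $\uT(x;\alpha)$}\label{sec:FN}

\subsection{Differential equations}\label{sec:DE}
Equation \eqref{eq:PII} is the compatibility condition $\mathbf A_x-\mathbf B_\lambda+[\mathbf A,\mathbf B]=\mathbf 0$ of the pair
\begin{align}
\psi_\lambda&=\mathbf A\psi,&
\mathbf A&:=-\ii(4\lambda^2+x+2u^2)\sigma_3+\left(4\lambda u+\frac\alpha\lambda\right)\sigma_1-2u'\sigma_2,\label{eq:A}\\
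\psi_x&=\mathbf B\psi,&
\mathbf B&:=-\ii\lambda\sigma_3+u\sigma_1.\label{eq:B}
\end{align}
We use the following standard facts \cite{FN}, \cite[Chapters~4--5]{FIKN}. Put $\varphi:=\frac43\lambda^3+x\lambda$. For arbitrary $(x,u,u')\in\mathbb C^3$ and $k\in\mathbb Z$, the system \eqref{eq:A} has a unique solution $\psi_k$ such that
\begin{equation}
\psi_k=\begin{cases}\ee^{-\ii\varphi}\big(\mathbf e_1+O(\lambda^{-1})\big),&k\text{ even},\\
\ee^{\ii\varphi}\big(\mathbf e_2+O(\lambda^{-1})\big),&k\text{ odd},\end{cases}\label{eq:canonical}
\end{equation}
as $\lambda\to\infty$ in closed subsectors of $|\arg\lambda-\frac16(2k-1)\pi|<\frac12\pi$. The \emph{Stokes multipliers} $s_k$, defined by
\begin{equation}
\psi_{k+1}=\psi_{k-1}+s_k\psi_k,\label{eq:stokes}
\end{equation}
are continuous functions of $(x,u,u')$, and they are constant along every solution of \eqref{eq:PII}.

Since $\mathbf A$ is traceless, \eqref{eq:canonical} and \eqref{eq:stokes} give
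\[
s_0=\det[\psi_1,\psi_{-1}],\qquad s_1=\det[\psi_0,\psi_2].
\]
It will be enough to compute $s_0$. Indeed, let a hat refer to the data $(x^*,-u^*,-u'^*,-\alpha^*)$. Then $\sigma_2\widehat{\mathbf A}(\lambda^*)^*\sigma_2=\mathbf A(\lambda)$, so $\psi_0(\lambda)=\ii\sigma_2\widehat\psi_1(\lambda^*)^*$ and $\psi_2(\lambda)=\ii\sigma_2\widehat\psi_{-1}(\lambda^*)^*$. Hence
\begin{equation}
s_1=(\widehat s_0)^*.\label{eq:reflect}
\end{equation}
A second symmetry is $\sigma_1\mathbf A(-\lambda)\sigma_1=-\mathbf A(\lambda)$. It shows that $(\mathcal R\psi)(\lambda):=\sigma_1\psi(\ee^{-\ii\pi}\lambda)$ defines a linear map of determinant $-1$ on the solutions of \eqref{eq:A}. We have $\mathcal R\psi_k=\psi_{k+3}$, so $s_{k+3}=s_k$, and \eqref{eq:stokes} gives
\begin{equation}
\mathcal R\psi_0=s_2\psi_0+(1+s_1s_2)\psi_1,\qquad
\mathcal R\psi_1=(1+s_0s_2)(\psi_0+s_1\psi_1)+s_0\psi_1.\label{eq:R}
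\end{equation}

We also need one Frobenius solution. Write $\mathbf A=\alpha\sigma_1\lambda^{-1}+\mathbf A_0+\mathbf A_1\lambda+\mathbf A_2\lambda^2$, where $\sigma_1\mathbf A_j=(-1)^{j+1}\mathbf A_j\sigma_1$. The series
\[
\phi:=\lambda^{-\alpha}\sum_{n\ge0}\mathbf f_n\lambda^n,\qquad \mathbf f_0:=\mathbf e_1-\mathbf e_2,
\]
solves \eqref{eq:A} if $(n-\alpha-\alpha\sigma_1)\mathbf f_n=\mathbf A_0\mathbf f_{n-1}+\mathbf A_1\mathbf f_{n-2}+\mathbf A_2\mathbf f_{n-3}$, where $\mathbf f_n=\mathbf 0$ for $n<0$. We solve this recurrence with $\sigma_1\mathbf f_n=(-1)^{n+1}\mathbf f_n$. By induction the right side lies in that eigenspace of $\sigma_1$. On it, the matrix on the left acts as $n$ for even $n$ and as $n-2\alpha\neq0$ for odd $n$. Thus $n|\mathbf f_n|\le N(|\mathbf f_{n-1}|+|\mathbf f_{n-2}|+|\mathbf f_{n-3}|)$ with $N:=C(\alpha)\max_j\|\mathbf A_j\|$, and therefore
\begin{equation}
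\sum_{n\ge0}|\mathbf f_n|\rho^n\le\sqrt2\exp\big(N(\rho+\tfrac12\rho^2+\tfrac13\rho^3)\big),\qquad\rho>0.\label{eq:majorant}
\end{equation}
The parity of the $\mathbf f_n$ means that $\mathcal R\phi=-\ee^{\ii\pi\alpha}\phi$. So $\mathcal R$ has the two distinct eigenvalues $-\ee^{\ii\pi\alpha}$ and $\ee^{-\ii\pi\alpha}$.

\subsection{Two multipliers determine the solution}\label{sec:unique}
\emph{If two solutions $u,\widetilde u$ of \eqref{eq:PII} have the same $s_0$ and $s_1$, and $1+s_0s_1\neq0$, then $u=\widetilde u$.} We recall the classical argument.

By \eqref{eq:R}, $s_0+s_1+s_2(1+s_0s_1)=\operatorname{tr}\mathcal R=-2\ii\sin\pi\alpha$, so all the $s_k$ agree. Fix $x$ away from the poles of $u$ and $\widetilde u$. Then $\mathbf G:=[\widetilde\psi_k,\widetilde\psi_{k+1}][\psi_k,\psi_{k+1}]^{-1}$ does not depend on $k$. Hence $\mathbf G(\ee^{-\ii\pi}\lambda)=\sigma_1\mathbf G(\lambda)\sigma_1$, so $\mathbf G$ is single-valued, and $\mathbf G\to\mathbb I$ at infinity. At the regular singular point $\lambda=0$ it has at most a pole.

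Suppose that its leading term there is $\mathbf G_n\lambda^{-n}$ with $n\ge1$. The symmetry gives $\mathbf G_n\sigma_1=(-1)^n\sigma_1\mathbf G_n$, and the equation $\mathbf G_\lambda=\widetilde{\mathbf A}\mathbf G-\mathbf G\mathbf A$ gives $-n\mathbf G_n=\alpha[\sigma_1,\mathbf G_n]$. Thus $n\mathbf G_n=\mathbf 0$ if $n$ is even, and $(n+2\alpha\sigma_1)\mathbf G_n=\mathbf 0$ if $n$ is odd. In both cases $\mathbf G_n=\mathbf 0$, a contradiction. By Liouville's theorem $\mathbf G=\mathbb I$, so $\widetilde{\mathbf A}=\mathbf A$.

\subsection{Solution identification}\label{sec:identify}
\emph{The Stokes multipliers of $u=\uT$ are}
\begin{equation}
s_0=s_1=-\ee^{\ii\pi\alpha}.\label{eq:TTdata}
\end{equation}

By compatibility, $\phi_x-\mathbf B\phi$ solves \eqref{eq:A}. Since $\sigma_1\mathbf B(-\lambda)\sigma_1=\mathbf B(\lambda)$, it lies in the same eigenspace of $\mathcal R$ as $\phi$, so it is a multiple of $\phi$. The leading term at $\lambda=0$ shows that it equals $u\phi$. Therefore $\mathbf v:=\exp(-\int u\,\dd x)\,\phi$ solves \eqref{eq:B}.

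Now take $x=r\ee^{\ii\pi/3}$ and $\lambda=\rho\ee^{\ii\pi/6}$ with $r,\rho>0$. By \eqref{eq:TT}, equation \eqref{eq:B} becomes
\[
\mathbf v_r=(\rho\sigma_3+w\sigma_1)\mathbf v,\qquad w:=\ee^{\ii\pi/3}u=\sqrt{r/2}+O(r^{-1}).
\]
Choose $r_0$ so that $w$ is finite and $\re w\ge|\im w|$ for $r\ge r_0$. For such $r$, the real quantity $E:=\mathbf v^\dagger(\sigma_1+\sigma_3)\mathbf v$ satisfies
\[
E_r=2\mathbf v^\dagger\big(\rho+\re w-(\im w)\sigma_2\big)\mathbf v\ge0.
\]
By \eqref{eq:TT} and Cauchy's estimate, $u$ and $u'$ are $O(r^{1/2})$, so $N=O(r)$ in \eqref{eq:majorant}. For fixed $\rho$ this gives $|\mathbf v|\le\exp\big({-\frac{\sqrt2}3}r^{3/2}+O(r)\big)\to0$ as $r\to\infty$. Hence $E\le0$ at $r=r_0$, for every $\rho>0$.

Keep $r=r_0$ and write $\mathbf v=c_0\psi_0+c_1\psi_1$. As $\rho\to\infty$, the solution $\psi_1$ decays, while $\psi_0$ grows in the direction of $\mathbf e_1$. If $c_0\ne0$, then $E/|\mathbf v|^2\to1$, which contradicts $E\le0$. So $\psi_1$ is a multiple of $\phi$, and $\mathcal R\psi_1=-\ee^{\ii\pi\alpha}\psi_1$. By \eqref{eq:R}, $1+s_0s_2=0$ and $s_0=-\ee^{\ii\pi\alpha}$.

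Finally, $-u(x^*)^*$ solves \eqref{eq:PII} with parameter $-\alpha^*$ and also satisfies \eqref{eq:TT}. So \eqref{eq:reflect} gives $s_1=(-\ee^{-\ii\pi\alpha^*})^*=-\ee^{\ii\pi\alpha}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We construct a solution with the expected behavior along a curve, check that it satisfies \eqref{eq:TTdata}, and continue it to the real axis. Constants may depend on $\alpha$ throughout.

\subsection{Introduction of a logarithmic curve}
For $|\arg(-x)|<\frac13\pi$, set
\begin{gather*}
t:=\tfrac23(-x)^{3/2},\qquad \kappa:=\tfrac12(-x)^{1/2},\qquad \epsilon:=\tfrac14\kappa^{-3/2}=(3t)^{-1/2},\\
U:=\kappa^{1/2}u,\qquad V:=\tfrac12\kappa^{-1/2}u',\qquad
a:=U+\alpha\epsilon+\ii V,\qquad b:=U+\alpha\epsilon-\ii V.
\end{gather*}
Then
\begin{equation}
u=\frac{a+b}{\sqrt2\,(-x)^{1/4}}+\frac\alpha x.\label{eq:u-ab}
\end{equation}
With a dot for $\dd/\dd t$, equation \eqref{eq:PII} reads $\dot U=-V+U/(6t)$, $\dot V=U+\alpha\epsilon-V/(6t)-8U^3/(3t)$. Equivalently,
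\begin{equation}
\dot a=\ii a+\frac{b-4\alpha\epsilon}{6t}-\frac{\ii(a+b-2\alpha\epsilon)^3}{3t},\qquad
\dot b=-\ii b+\frac{a-4\alpha\epsilon}{6t}+\frac{\ii(a+b-2\alpha\epsilon)^3}{3t}.\label{eq:ab}
\end{equation}
We compare $(a,b)$ with the pair
\begin{equation}
b_0(t):=\ee^{-\ii\pi\alpha}\beta(q)\,\ee^{-\ii t}(12t)^{\ii q},\qquad a_0(t):=\frac{q}{b_0(t)},\qquad
\beta(q):=\frac{\sqrt{2\pi}\,\ee^{-\pi q/2-\ii\pi/4}}{\Gamma(\ii q)}.\label{eq:model}
\end{equation}
Since $\ee^{-\ii\pi\alpha}=-\ii\tau\ee^{\pi q}$ and $12t=8(-x)^{3/2}$, we have
\begin{equation}
F_+=\frac{b_0}{\sqrt2\,(-x)^{1/4}},\qquad F_-=\frac{a_0}{\sqrt2\,(-x)^{1/4}}.\label{eq:F}
\end{equation}
Moreover $|b_0|\asymp|a_0|^{-1}\asymp\ee^{\im t}|t|^{\delta}$. Thus $|a_0|\asymp|b_0|\asymp1$ on the curve
\[
\mathcal C:=\{t=T-\ii\delta\ln T:\ T\ge T_0\},
\]
where $T_0\ge1$ is chosen below.

\subsection{Averaging along the curve}\label{sec:average}
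Let $t_1\in\mathcal C$, and let $(a,b)$ solve \eqref{eq:ab} with $(a,b)=(a_0,b_0)$ at $t_1$. \emph{If $T_0$ is large, this solution exists on the part of $\mathcal C$ to the left of $t_1$, and there}
\begin{equation}
|a-a_0|+|b-b_0|\le C|t|^{-1/2},\label{eq:oncurve}
\end{equation}
\emph{with $T_0$ and $C$ independent of $t_1$.}

Follow the solution leftward from $t_1$ as long as $|a/a_0-1|\le\frac12$ and $|b/b_0-1|\le\frac12$. On this arc $a^{\pm1}$ and $b^{\pm1}$ are bounded, uniformly in $t_1$ and $T_0$, and \eqref{eq:ab} gives
\begin{align}
\frac{\dd}{\dd t}(ab)&=\frac{a^2+b^2}{6t}+\frac{\ii(a^4+2a^3b-2ab^3-b^4)}{3t}+O(t^{-3/2}),\label{eq:action}\\
\frac{\dd}{\dd t}\log\frac b{b_0}&=\frac{\ii(ab-q)}{t}+\frac{ab^{-1}}{6t}+\frac{\ii(a^3b^{-1}+3a^2+b^2)}{3t}+O(t^{-3/2}).\label{eq:angle}
\end{align}
For fixed integers $j\neq k$ it also gives
\[
\frac{\dd}{\dd t}\,\frac{a^jb^k}{t}=\ii(j-k)\frac{a^jb^k}{t}+O(t^{-2}),
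\]
so the integral of $a^jb^k/t$ along $\mathcal C$ from $t$ to $t_1$ is $O(t^{-1})$. Integrating \eqref{eq:action}, we get $ab=q+O(t^{-1/2})$. Inserting this in \eqref{eq:angle} and integrating, we get $b/b_0=1+O(t^{-1/2})$, and then $a/a_0=1+O(t^{-1/2})$ as well. For large $T_0$ both errors are below $\frac14$. The arc therefore extends to the initial point of $\mathcal C$, and \eqref{eq:oncurve} holds.

\subsection{The limit of the Stokes multipliers}\label{sec:limit}
Here we consider only the linear system \eqref{eq:A}, parametrized by $(t,a,b)$. \emph{Let $t\to\infty$ with $\arg t\to0$, and let $a,b$ stay bounded with $ab$ equal to a fixed $q\ne0$. Then}
\begin{equation}
s_0=-\ee^{-\ii t}(12t)^{\ii q}\left(\frac{\beta(q)}b+o(1)\right),\qquad
s_1=\ee^{\ii t}(12t)^{-\ii q}\left(\frac{\beta(q^*)^*}a+o(1)\right).\label{eq:limit}
\end{equation}
The reflection in \eqref{eq:reflect} replaces $(t,a,b)$ by $(t^*,-b^*,-a^*)$, so it suffices to prove the first formula. Passing to subsequences, we may assume that $a$ and $b$ converge.

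Put $\lambda=\kappa\xi$ with $\xi:=1+\epsilon z$, and let $h:=z+\frac12\epsilon z^2$. Then $\varphi=-\frac12t+\frac14z^2+\frac1{12}\epsilon z^3$, and \eqref{eq:A} becomes
\begin{equation}
\psi_z=\begin{bmatrix}-\ii(\frac12h+2\epsilon U^2)&P\\ Q&\ii(\frac12h+2\epsilon U^2)\end{bmatrix}\psi,\qquad
\begin{aligned}P&:=U\xi+\alpha\epsilon\xi^{-1}+\ii V,\\ Q&:=U\xi+\alpha\epsilon\xi^{-1}-\ii V.\end{aligned}\label{eq:scaled}
\end{equation}
On bounded sets of $z$, its coefficients converge to those of the Weber system \eqref{eq:weber}. Since $\xi^2-1=2\epsilon h$, we have the exact identity
\begin{equation}
PQ=q+2\epsilon h\,(U^2-\alpha^2\epsilon^2\xi^{-2}).\label{eq:PQ}
\end{equation}

We follow $\psi=\psi_1$ along the ray $z=\rho\ee^{\ii\omega}$ with $\omega=\frac15\pi$, and $\psi=\psi_{-1}$ along the ray with $\omega=-\frac35\pi$. For large $t$, each ray goes to infinity within the sector where \eqref{eq:canonical} holds. In both cases $\sin2\omega>0$ and $\sin3\omega>0$. With $K:=1+|\epsilon|\rho$, we therefore have, uniformly for $\rho\ge1$ and large $t$,
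\begin{equation}
|\xi|\asymp K,\qquad \im(\ee^{\ii\omega}h)\ge c\rho K,\qquad P,Q=O(K),\qquad (P/h)_z=O(\rho^{-2}),\label{eq:bounds}
\end{equation}
where $c>0$. The last bound uses $P_z=O(\epsilon)$ and $h_z=\xi$.

Write $\psi=\ee^{\ii\varphi}g\,(m\mathbf e_1+\mathbf e_2)$ and $\mu:=m+\ii P/h$. For fixed $t$, \eqref{eq:canonical} shows that $g\to1$ and $\mu\to0$ as $\rho\to\infty$. By \eqref{eq:scaled} and \eqref{eq:PQ},
\begin{equation}
\mu_z=-\ii h\mu+\ii(P/h)_z-4\ii\epsilon U^2m-Qm^2,\qquad
\frac{g_z}{g}=-\frac{\ii q}h+\frac{2\ii\alpha^2\epsilon^3}{\xi^2}+Q\mu.\label{eq:riccati}
\end{equation}
We have $m=\mu+O(\rho^{-1})$ and $|\epsilon|\le K/\rho$. So wherever $0<|\mu|\le1$, the first equation and \eqref{eq:bounds} give
\[
\frac{\dd|\mu|}{\dd\rho}\ge c\rho K|\mu|-CK\big(|\mu|+\rho^{-2}\big)\ge\frac c2\rho K\big(|\mu|-C_1\rho^{-3}\big),\qquad\rho\ge\rho_0.
\]
Here $C_1$ and $\rho_0$ are independent of $t$, and we take $\rho_0$ so large that $C_1\rho_0^{-3}\le\frac12$.

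Suppose that $|\mu|\le1$ on $[\rho,\infty)$ for some $\rho\ge\rho_0$. If $|\mu|$ exceeded $C_1\rho^{-3}$ at $\rho$, it would increase from there on and could not tend to zero. So $|\mu|\le C_1\rho^{-3}\le\frac12$ at $\rho$. By continuity, coming in from infinity, this bound holds for all $\rho\ge\rho_0$. The second equation in \eqref{eq:riccati} now reads $g_z/g=-\ii q/h+O(\rho^{-2})$. The primitive of $-1/h$ that vanishes at infinity is $\log(1+2/(\epsilon z))$. Integrating from infinity, we obtain
\begin{equation}
\ee^{\ii t/2}\left(\frac\epsilon2\right)^{\ii q}\psi
=\ee^{\ii z^2/4+\ii\epsilon z^3/12}\left(\frac1z+\frac\epsilon2\right)^{\ii q}\big(\mathbf e_2+O(\rho^{-1})\big),\qquad\rho\ge\rho_0,\label{eq:uniform}
\end{equation}
uniformly in $t$.

The left side of \eqref{eq:uniform} solves \eqref{eq:scaled} and is bounded at $\rho=\rho_0$. Along a further subsequence it therefore converges, on bounded sets of $z$, to a solution of \eqref{eq:weber}. By \eqref{eq:uniform}, the limit equals $z^{-\ii q}\ee^{\ii z^2/4}(\mathbf e_2+O(z^{-1}))$ on the ray. The limits obtained from $\psi_{\pm1}$ are thus the solutions $\chi_\pm$ of Appendix~\ref{app:PC}. Evaluating $s_0=\det[\psi_1,\psi_{-1}]$ at $z=0$, and using $(2/\epsilon)^2=12t$ and \eqref{eq:wronskian}, we get \eqref{eq:limit}.

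\subsection{Identification and return to the real axis}
Let $t_1\to\infty$ in Section~\ref{sec:average}. By \eqref{eq:oncurve}, \eqref{eq:ab} and the Arzel\`a--Ascoli theorem, a sequence of the solutions constructed there converges to a solution satisfying \eqref{eq:oncurve} on all of $\mathcal C$. Let $u$ be the corresponding solution of \eqref{eq:PII}. By continuity at the initial point of $\mathcal C$, its Stokes multipliers are the limits of those of the approximating solutions. The latter can be computed at $t_1$, where $(a,b)=(a_0,b_0)$ and \eqref{eq:limit} applies. The identity $\Gamma(\ii q)\Gamma(-\ii q)=\pi/(q\sinh\pi q)$ and \eqref{eq:q} give
\[
\beta(q)\beta(q^*)^*=q(1-\ee^{-2\pi q})=-q\ee^{2\pi\ii\alpha}.
\]
So by \eqref{eq:model}, both expressions in \eqref{eq:limit} tend to $-\ee^{\ii\pi\alpha}$. These are the values \eqref{eq:TTdata}, and $1+s_0s_1=\ee^{-2\pi q}\ne0$. By Section~\ref{sec:unique}, $u=\uT$.

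Now fix a large $T$, and continue this solution along the vertical segment from $T-\ii\delta\ln T$ to $T$. Let $\ell\in[0,|\delta|\ln T]$ be arclength, so that $a_0,b_0=O(\ee^\ell)$. Put $\Delta:=|a-a_0|+|b-b_0|$. As long as $\Delta\le\ee^{\ell}$, both $(a,b)$ and $(a_0,b_0)$ satisfy
\[
\dot a=\ii a+O(\ee^{3\ell}/T),\qquad \dot b=-\ii b+O(\ee^{3\ell}/T).
\]
Hence $\dd\Delta/\dd\ell\le\Delta+C\ee^{3\ell}/T$ almost everywhere, and with \eqref{eq:oncurve} this gives
\[
\ee^{-\ell}\Delta\le C\big(T^{-1/2}+\ee^{2\ell}/T\big)\le C\big(T^{-1/2}+T^{2|\delta|-1}\big).
\]
Because $|\delta|<\frac12$, the right side is below $\frac12$ for large $T$. The solution therefore stays finite, and the estimate persists, all the way to $t=T$. Thus $\uT$ has no poles at large negative $x$, and by \eqref{eq:u-ab} and \eqref{eq:F},
\begin{equation}
\uT(x;\alpha)=F_+(x)+F_-(x)+|x|^{-1/4+3|\delta|/2}\,O\big(|x|^{-3/4}+|x|^{-3/2+3|\delta|}\big),\qquad x\to-\infty.\label{eq:final}
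\end{equation}

On the negative axis $|F_\pm|\asymp|x|^{-1/4\pm3\delta/2}$. If $\pm\delta>0$, then $F_\mp/F_\pm=O(|x|^{-3|\delta|})$. Both exponents inside the $O$-term of \eqref{eq:final} are less than $-\frac34+\frac32|\delta|$, so \eqref{eq:onemode} follows.

If $\delta=0$, the error in \eqref{eq:final} is $O(|x|^{-1})$. Put $d:=\tau\sqrt{2q(\ee^{2\pi q}-1)}$, so that $d^2=2q$ by \eqref{eq:q}. From $|\Gamma(\ii q)|^2=\pi/(q\sinh\pi q)$ and $F_+F_-=\frac12q(-x)^{-1/2}$ we find
\[
F_+=\frac{d\,\ee^{\ii\theta(x)}}{2\ii(-x)^{1/4}},\qquad F_-=-\frac{d\,\ee^{-\ii\theta(x)}}{2\ii(-x)^{1/4}}.
\]
Their sum is the leading term of \eqref{eq:sine}, and Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{A parabolic cylinder Wronskian}\label{app:PC}
Let $ab=q\ne0$, and consider the Weber system
\begin{equation}
\chi_z=\begin{bmatrix}-\frac12\ii z&a\\ b&\frac12\ii z\end{bmatrix}\chi.\label{eq:weber}
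\end{equation}
If $y$ is the second component of $\chi$, then the first is $(y_z-\frac12\ii zy)/b$. In the variable $\zeta:=\ee^{-\ii\pi/4}z$ we have $y_{\zeta\zeta}=(\frac14\zeta^2+\ii q-\frac12)y$, which is solved by the parabolic cylinder functions $D_{-\ii q}(\pm\zeta)$. On rays with $|\arg\zeta|<\frac14\pi$ we have $D_{-\ii q}(\zeta)\sim\zeta^{-\ii q}\ee^{-\zeta^2/4}$, and every independent solution grows. The Wronskian of $D_{-\ii q}(\zeta)$ and $D_{-\ii q}(-\zeta)$ is $\sqrt{2\pi}/\Gamma(\ii q)$. For these facts see \cite[Sections~12.2 and~12.9]{DLMF}.

Let $\chi_+$ and $\chi_-$ be the solutions with $y\sim z^{-\ii q}\ee^{\ii z^2/4}$ on the rays $\arg z=\frac15\pi$ and $\arg z=-\frac35\pi$, respectively. On the first ray $\arg\zeta=-\frac1{20}\pi$, and on the second $\arg(-\zeta)=\frac3{20}\pi$. So these solutions are unique, with second components
\[
y_+=\ee^{\pi q/4}D_{-\ii q}(\zeta),\qquad y_-=\ee^{-3\pi q/4}D_{-\ii q}(-\zeta).
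\]
Consequently
\begin{equation}
\det[\chi_+,\chi_-]=-\frac{y_+\,\partial_zy_--y_-\,\partial_zy_+}{b}
=-\frac{\sqrt{2\pi}\,\ee^{-\pi q/2-\ii\pi/4}}{b\,\Gamma(\ii q)}=-\frac{\beta(q)}{b}.\label{eq:wronskian}
\end{equation}

\end{document}
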